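\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\eq#1{Eq.~(\ref{#1})}
\newcommand{\fl}{\mathsf l}
\newcommand{\fn}{\mathsf n}
\newcommand{\fm}{\mathsf m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Collision of Two Shock Waves in AdS$_5$\\ beyond the Proton--Nucleus Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the collision of a planar ``proton'' shock wave with a delta-function ``nucleus'' shock wave in AdS$_5$. The known analytic solution includes any number of graviton exchanges with the nucleus but only one with the proton. We reduce the full Einstein equations to a single nonlinear wave equation and extend that solution in two ways. First, we find the complete energy-momentum tensor at second order in the proton, for an arbitrary proton profile and to all orders in the nucleus. It is a sum of Coulomb energies of a quartic body in an auxiliary space. For two delta-functions we obtain its full early-time series and its double-logarithmic late-time behavior. Second, for a smooth proton we find the late-time behavior at every order in both shock waves. At order $n$ in the proton the leading term of $\av{T^{++}}$ is proportional to $\ln^{n-1}(x^+)/x^+$, and one nonlinear evolution equation sums these terms. We prove that its solution blows up at finite $\ln x^+$ for every proton of positive energy. The $1/x^+$ stopping law of the proton--nucleus approximation is therefore not uniform in time, however dilute the proton is.
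\end{abstract}

\section{Introduction}

Collisions of gravitational shock waves in AdS$_5$ are the standard model of the early stages of a heavy ion collision at strong coupling. In the simplest version each nucleus is a sheet of energy of infinite transverse extent \cite{JP}. One wants to know what medium the sheets leave behind and how quickly they lose their momentum.

For delta-function sheets of strengths $\mu_1$ and $\mu_2$, the expansion in graviton exchanges is a double series in
\begin{equation}\label{ab}
a=\mu_1\,x^+(x^-)^2,\qquad b=\mu_2\,(x^+)^2x^- .
\end{equation}
Grumiller and Romatschke \cite{GR} computed it through fourth order in the $\mu$'s. Albacete, Kovchegov and Taliotis \cite{AKT1,AKT2} treated general profiles, and in \cite{AKT2} they summed all powers of $b$ at the lowest order in $a$. Write the transverse pressure in the forward light cone as
\begin{equation}\label{pF}
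p=\cN\,8\mu_1\mu_2\,x^+x^-\left[F_0(b)+a\,F_1(b)+\ldots\right],\qquad \cN=\frac{N_c^2}{2\pi^2}.
\end{equation}
Their proton--nucleus (pA) solution is $F_0=(1+8b)^{-3/2}$. They also showed that in this approximation the $\av{T^{++}}$ of a proton of finite width falls off as $1/x^+$.

Later work established the formation of a trapped surface \cite{KL} and included transverse dependence at low orders or early times \cite{Tal,RH}. Starting with \cite{CY}, the full equations were solved numerically for symmetric \cite{CHMS,CKS} and asymmetric \cite{CHMS2,WRSY} collisions of sheets of finite width. To our knowledge the resummation of \cite{AKT2}, reviewed in \cite{Kov}, has not been carried past first order in the proton. At weak coupling the corresponding step is the first saturation correction in the projectile \cite{CKW,LS}.

In this paper we take that step at strong coupling, and at late times we go on to all orders. We borrow the strategy that D'Eath and Payne \cite{DP} used in flat space (see also \cite{CHS}): the weak shock provides exact characteristic data behind the strong one, and these data are evolved perturbatively. We combine it with light-cone gauge, in which free fields in AdS obey decoupled equations \cite{Met}. Cubic graviton vertices in this gauge were studied for AdS$_4$ in \cite{AAM}.

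In Sect.~\ref{sec:eq} we reduce the Einstein equations to one wave equation, in which the nucleus enters only through the initial condition. In Sect.~\ref{sec:two} we solve it at second order in the proton. The result for a general profile is \eq{main}. It determines $F_1(b)$ for all $b\ge0$, with the limiting forms (\ref{small}) and (\ref{large}). The expansions of \cite{GR,AKT2} contain only the first two Taylor coefficients of this function, and we reproduce both.

In Sect.~\ref{sec:stop} we follow the proton to late times. We find the leading logarithm of $x^+$ at each order in the proton and sum these logarithms by \eq{RG}. We then show that a positive moment of $x^+\av{T^{++}}$, which tends to a constant in the pA approximation, grows without bound in the resummed solution; see \eq{blow}. We conclude in Sect.~\ref{sec:conc}.

\section{Einstein Equations in Light-Cone Gauge}\label{sec:eq}

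\subsection{General Setup}

We set the AdS radius to one. Before the collision the metric is
\begin{equation}\label{pre}
ds^2=\frac1{z^2}\left\{-2dx^+dx^-+t_1(x^-)z^4dx^{-2}+t_2(x^+)z^4dx^{+2}+dx_\perp^2+dz^2\right\}.
\end{equation}
The nucleus is $t_2=\mu_2\delta(x^+)$ with $\mu_2>0$. The proton profile $t_1$ is smooth and vanishes for $x^-\le0$. A delta-function proton will be obtained as a limit. We expand in $t_1$ and keep the exact dependence on $\mu_2$.

Choose coordinates $u,v,y$ in which
\begin{equation}\label{gauge}
ds^2=\frac{\gamma+dx_\perp^2}{\zeta^2},\qquad \gamma=-2\,du\,dv+H\,du^2+e^2(dy+N\,du)^2 .
\end{equation}
The surfaces of constant $u$ are null, $y$ labels their generators, and $v$ is an affine parameter of $\gamma$ along them. Ahead of the proton we take $(u,v,y)=(x^+,x^-,z)$, which fixes the gauge. All integrations $\partial_v^{-1}$ start in that region. Subscripts $u,v,y$ denote derivatives.

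\subsection{Derivation of the Equations}

For the metric (\ref{gauge}) the equations $R_{AB}+4g_{AB}=0$ become
\begin{equation}\label{red}
E_{ab}\equiv R_{ab}[\gamma]+\frac3\zeta\nabla_a\nabla_b\zeta=0,\qquad \zeta\,\nabla^2\zeta=4X,\qquad X\equiv(\nabla\zeta)^2-1,
\end{equation}
where $\nabla$ is the connection of $\gamma$. Introduce the frame
\[
\fl=\partial_v,\qquad \fn=\partial_u-N\partial_y+\tfrac12H\partial_v,\qquad \fm=e^{-1}\partial_y
\]
and the quantities
\[
\theta=\frac{e_v}e,\qquad \bar\theta=\frac{\fn e}e-N_y,\qquad \omega=\frac{eN_v}2,\qquad \kappa=\frac{H_v}2,\qquad q=\frac{\zeta_y}e .
\]
The commutators of the frame give
\begin{gather*}
\nabla_\fl\fl=0,\qquad \nabla_\fl\fm=-\omega\fl,\qquad \nabla_\fm\fl=\theta\fm-\omega\fl,\\
\nabla_\fn\fl=\omega\fm-\kappa\fl,\qquad \nabla_\fm\fm=\theta\fn+\bar\theta\fl .
\end{gather*}
The curvature components we need are
\[
R_{\fl\fl}=-e_{vv}/e,\qquad R_{\fl\fm}=-\omega_v-2\theta\omega,\qquad R_{\fl\fn}+\tfrac12R_{\fm\fm}=-\kappa_v-3\omega^2 .
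\]
We impose $E_{\fl\fl}=E_{\fl\fm}=E_{\fl\fn}+\frac12E_{\fm\fm}=0$ and the scalar equation in (\ref{red}). This gives
\begin{subequations}\label{sys}
\begin{align}
e_{vv}&=3e\,\zeta_{vv}/\zeta,\label{sa}\\
\omega_v+2\theta\omega&=3(q_v+\omega\zeta_v)/\zeta,\label{sb}\\
\kappa_v+3\omega^2&=3\zeta_{\fm\fm}/\zeta-6X/\zeta^2,\label{sc}\\
2(\fn\zeta_v-\omega q+\kappa\zeta_v)&=\zeta_{\fm\fm}-4X/\zeta,\label{sd}
\end{align}
\end{subequations}
with $\zeta_{\fm\fm}=q_y/e-\theta\,\fn\zeta-\bar\theta\zeta_v$ and $X=q^2-2\zeta_v\,\fn\zeta-1$.

The remaining equations follow from these. The $\fl$, $\fm$ and $\fn$ components of the contracted Bianchi identity are, in turn, homogeneous first-order equations in $v$ for $E_{\fm\fm}$, $E_{\fm\fn}$ and $E_{\fn\fn}$. All three vanish ahead of the proton, and hence everywhere.

Define a field $\chi$ by
\begin{equation}
\zeta=y\,(1+2s\chi),\qquad s=y^2/2,
\end{equation}
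and let a prime denote $\partial_s$. Eqs.~(\ref{sa})--(\ref{sc}) determine $e$, $N$ and $H$ order by order in $\chi$. At linear order
\begin{equation}\label{lin}
e=1+6s\chi,\quad q=1+y^4\chi',\quad \omega=3y^3\chi',\quad N=6y^3\Phi',\quad H=24s^2\,\Xi'',
\end{equation}
where $\Phi=\partial_v^{-1}\chi$ and $\Xi=\partial_v^{-2}\chi$.

The near-boundary powers in \eq{lin} hold at every order. \eq{sa} gives $e=1+6s\chi+O(s^2)$, so that $q=1+q_0y^4+O(y^6)$. \eq{sb} then gives $\omega,N=O(y^3)$. The $y^2$ terms on the right of \eq{sc} cancel, so $H=O(y^4)$. We may therefore divide \eq{sd} by $2y^3$, obtaining
\begin{equation}\label{master}
\cL\chi\equiv\chi_{uv}-(s\chi')'=S[\chi].
\end{equation}
The source $S$ starts at second order. At each order it is a finite expression built from $s$, $\chi$, derivatives and $\partial_v^{-1}$, with no negative powers of $s$. The operator $-2\cL$ is the flat four-dimensional d'Alembertian on axially symmetric functions, with $y$ the distance from the axis. The boundary of AdS is that axis, and $\chi$ is regular there.

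To read off the energy-momentum tensor, note that in Fefferman--Graham coordinates $\zeta^{-2}=z^{-2}(1+z^4p/\cN+\ldots)$ \cite{dHSS}. The scalar $X$ is thus $-4z^4p/\cN+\ldots$. In our coordinates $X=2q_0y^4+\ldots$, and the $y^3$ term of \eq{sd} says that $q_0=\chi_{uv}|_{s=0}$. This fixes $p$. Tracelessness and conservation fix the other components. For $x^+>0$,
\begin{equation}\label{T}
\av{T^{++}}=\frac\cN2\chi_{vv},\qquad \av{T^{--}}=\frac\cN2\chi_{uu},\qquad \av{T^{+-}}=p=-\frac\cN2\chi_{uv},
\end{equation}
evaluated at $(u,v,s)=(x^+,x^-,0)$, and $\av{T^{ij}}=p\,\delta^{ij}$. The integration constants agree with the incoming shock waves by \eq{data} below. These relations hold to all orders.

\subsection{Initial Condition and the Green Function}

For $u<0$ only the proton is present. Let $z=\zeta(v,y)$ solve $\zeta_{vv}=2t_1\zeta^3$, and put $x^-=v$, $x^+=u+W$, with $W_y=\zeta_v\zeta_y$ and $2W_v=\zeta_v^2+t_1\zeta^4$. This brings \eq{pre} to the form (\ref{gauge}), with $e=\zeta_y$ and $H=N=0$.

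Across an impulsive vacuum wave the induced metric is continuous, and the affine parameters on the two sides of each generator are affinely related \cite{BI}. The relation can be read off ahead of the proton, where it is the shift of $v$ by $\mu_2y^4/2=2\mu_2s^2$ \cite{DtH,GR}. Thus
\begin{equation}\label{data}
\chi(0^+,v,s)=\chi_{\rm in}(v-2\mu_2s^2,s),\qquad \partial_v^2\chi_{\rm in}=2t_1(v)\,(1+2s\chi_{\rm in})^3 .
\end{equation}
This shift contains all graviton exchanges with the nucleus.

Write $\chi=\chi_1+\chi_2+\ldots$, with $\chi_n$ of order $n$ in $t_1$, and define
\begin{equation}\label{fj}
f_j=2\,\partial_v^{-j-1}t_1,\qquad E=\partial_v^{-2}\left(\chi_1\,\partial_v^2\chi_1\right).
\end{equation}
At $u=0^+$ \eq{data} gives $\chi_1=f_1(v-2\mu_2s^2)$ and $\chi_2=6sE$.

After a Laplace transform in $v$, the equation $\cL\chi=0$ is a two-dimensional heat equation. Its solution is
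\begin{equation}\label{green}
\chi(u,v,s_1)=\frac1{u-u'}\int_0^\infty\! ds_2\oint\frac{d\varphi}{2\pi}\,\chi_v\Big(u',v-\frac d{u-u'},s_2\Big),
\end{equation}
where $d=s_1+s_2-2\sqrt{s_1s_2}\cos\varphi$. A source acts as additional data $\partial_v^{-1}S\,du'$ at each time $u'$. Every $\chi_n$ is therefore given by a finite number of integrations.

At first order,
\begin{equation}
\chi_1(u,v,0)=\int_0^\infty ds\,f_0(v-s-\epsilon s^2),\qquad \epsilon\equiv2\mu_2u^2 .
\end{equation}
For $t_1=\mu_1\delta(v)$ this is $2\mu_1s_*$, where $s_*=2v/(1+\sqrt{1+8b})$ is the positive root of $s+\epsilon s^2=v$. \eq{T} then gives $F_0=(1+8b)^{-3/2}$, the result of \cite{AKT2}.

\section{Two Graviton Exchanges with the Proton}\label{sec:two}

\subsection{The Three-Graviton Vertex}

In quadratic terms we write $\chi$ for $\chi_1$ and use $\chi_u=(s\Phi')'$. Eqs.~(\ref{sa}) and (\ref{sb}) give $e=1+6s\chi+24s^2E$, $q=1+q_1+q_2$ and $\omega=3(q-1)/y+\omega_2$, where
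\[
q_1=y^4\chi',\qquad q_2=-6y^4(s\chi\chi'+E),\qquad \omega_2=-3y^5\left[\chi\chi'+2\partial_v^{-1}(\chi_v\chi')\right].
\]
At first order we also have $\fn\zeta=y^3(s\Phi''-5\Phi')$ and $\bar\theta=-6s(3s\Phi''+5\Phi')$. The quadratic part of \eq{sd} is
\begin{align*}
2y^3S_2={}&y^2\partial_y(q_2/y^2)+2\omega_2+2N\zeta_{vy}-H\zeta_{vv}-(2\kappa+\bar\theta)\zeta_v\\
&+2q_1^2/y-3y^2\chi\,\partial_yq_1+8y\chi q_1+5y^2\chi_v\,\fn\zeta .
\end{align*}
Substituting the expressions above, we find
\begin{align}\label{S2}
S_2={}&-22s\chi\chi'-2s^2\chi'^2-12s^2\chi\chi''+26s\Phi'\chi_v+24s^2\Phi'\chi_v'+2s^2\Phi''\chi_v\notag\\
&-12s^2\,\Xi''\chi_{vv}-6(sE)'-12s\,\partial_v^{-1}(\chi_v\chi').
\end{align}

We regard $S_2$ as a symmetric operator on the product $\chi\chi$. Let $k_i$ and $\partial_i$ stand for $\partial_v$ and $\partial_s$ acting on the $i$th factor, and put
\[
k=k_1+k_2,\qquad r=\frac{k_2}{k_1},\qquad \Omega=\frac{k_1k_2}{k^2},\qquad \nu=1-2\Omega,\qquad c=13-\frac6\Omega .
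\]
Then \eq{S2} reads
\begin{align}\label{sym}
S_2={}&c\,k_1k_2\,s^2\Big(\frac{\partial_1}{k_1}-\frac{\partial_2}{k_2}\Big)^2-3\nu\notag\\
&+\Big[\Big(13r-11-3\nu-\frac{6r}{1+r}\Big)s\partial_1+(1\leftrightarrow2)\Big].
\end{align}
The second derivatives can be removed, because for two free solutions
\[
\cL(s\chi\chi)=\Big[k_1k_2s^2\Big(\frac{\partial_1}{k_1}-\frac{\partial_2}{k_2}\Big)^2+(r-2)s\partial_1+(r^{-1}-2)s\partial_2-1\Big]\chi\chi .
\]
This leaves
\begin{equation}\label{Sred}
S_2=c\,\cL(s\chi\chi)+(A\,s\partial_1+B\,s\partial_2+C)\,\chi\chi,
\end{equation}
with
\[
A(r)=6r^2-3-\frac{12}r-3\nu-\frac{6r}{1+r},\qquad B=A(1/r),\qquad C=c-3\nu .
\]
We will need the two combinations
\begin{equation}\label{ids}
C+\frac Ar=-2-\frac{12k_1k}{k_2^2},\qquad Ak_1+Bk_2=-\frac{6k(1-\Omega)^2}\Omega .
\end{equation}

\subsection{Reduction to Electrostatics}

Rescaling $s\to us$ sets the observation time to one, replaces $2\mu_2$ by $\epsilon$, and multiplies $\chi_2$ by $u$. By \eq{green}, a source then contributes
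\begin{equation}
\cB[S]=\int_0^1\frac{du'}{1-u'}\int_0^\infty ds\;S\Big(u',v-\frac s{1-u'},s\Big)
\end{equation}
to the boundary value of $\chi$.

To perform the time integral we introduce an auxiliary coordinate $w\ge0$. To initial data $F(v,s)$ we assign the charge density $\rho(s,w)=F(v-s-w,s)$. The operator $\Delta=\partial_ss\partial_s+\partial_ww\partial_w$ is half the Laplacian on $\mathbb R^2\times\mathbb R^2$, where the two radii are $\sqrt{2s}$ and $\sqrt{2w}$. Define the mutual Coulomb energy
\begin{equation}\label{coul}
\av{\rho,\tilde\rho}=\int ds\,dw\,\rho\,(-\Delta)^{-1}\tilde\rho=\int ds_1dw_1\,ds_2dw_2\;\rho(s_1,w_1)\,\cG\,\tilde\rho(s_2,w_2).
\end{equation}
Averaging the four-dimensional Coulomb potential over the two angles gives
\begin{equation}\label{kernel}
\cG=\oint\frac{d\varphi}{2\pi}\,\frac1{\sqrt{(w_1-w_2)^2+d\,(2w_1+2w_2+d)}},
\end{equation}
with $d$ as in \eq{green}.

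Let $D=\partial_ss+\partial_ww=2+s\partial_s+w\partial_w$. We write $\av1$ for the mutual energy of the densities assigned to the two factors of $\chi\chi$. We write $\av{D_1}$, $\av{D_1D_2}$ and so on when $D$ acts on the indicated densities. We now show that
\begin{subequations}\label{key}
\begin{align}
\cB[\chi\chi]&=k_1k_2\av1,\label{key1}\\
\cB[s\partial_1\,\chi\chi]&=k_1^2\av{D_1}-k_1k\av{D_1D_2}+k_1\mathcal A,\label{key2}
\end{align}
\end{subequations}
where $\mathcal A=\int_0^\infty ds\,s\,\rho\rho\,|_{w=0}$.

It suffices to take the densities $e^{k_iv-\alpha_is-k_iw}$ with $\alpha_i,k_i>0$. Indeed, by causality we may cut off our data at large $v$ and Laplace transform them. The transforms are rapidly decreasing in $s$, exponentials span a dense set of such functions, and both sides of \eq{key} are analytic for ${\rm Re}\,k_i>0$.

The corresponding free solutions are
\[
h_i^{-1}\exp\left[k_iv-(\alpha_i-k_i)s/h_i\right],\qquad h_i=1+(\alpha_i/k_i-1)u' .
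\]
Drop the common factor $e^{kv}$ and put $\alpha=\alpha_1+\alpha_2$, so that $\mathcal A=1/\alpha^2$. The $s$ integral gives
\[
\cB[\chi\chi]=\int_0^1\frac{du'}Z,\qquad Z=(1-u')\,\alpha+u'\,\frac{k\,\alpha_1\alpha_2}{k_1k_2}.
\]
The operator $s\partial_1$ inserts a factor $-(\alpha_1-k_1)(1-u')h_2/Z$. Now define
\[
\beta_i=\frac1{\alpha_i},\qquad \bar\beta_i=\frac1{k_i},\qquad \delta_i=\bar\beta_i-\beta_i,\qquad P=t+\beta,\qquad Q=t+\bar\beta,
\]
with $\beta=\beta_1+\beta_2$ and $\bar\beta=\bar\beta_1+\bar\beta_2$, and substitute $u'=t/Q$. The measure becomes $\beta_1\beta_2\,dt/(PQ)$, and the insertion becomes $\delta_1(k\delta_2/Q-k_1)/(k_2P)$. In terms of $I_{ij}=i!\,j!\int_0^\infty dt\,P^{-1-i}Q^{-1-j}$,
\begin{equation}\label{BI}
\cB[\chi\chi]=\beta_1\beta_2I_{00},\qquad \cB[s\partial_1\chi\chi]=\frac{\beta_1\beta_2}{k_2}\left(k\,\delta_1\delta_2I_{11}-k_1\delta_1I_{10}\right).
\end{equation}

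On the electrostatic side we use $(-\Delta)^{-1}=\int_0^\infty dt\,e^{t\Delta}$. With $\Pi=\beta_1\beta_2\bar\beta_1\bar\beta_2$ this gives
\begin{gather*}
\av1=\Pi I_{00},\qquad \av{D_1}=\Pi\,(\beta_1I_{10}+\bar\beta_1I_{01}),\\
\av{D_1D_2}=\Pi\left[\beta_1\beta_2I_{20}+(\beta_1\bar\beta_2+\bar\beta_1\beta_2)I_{11}+\bar\beta_1\bar\beta_2I_{02}\right].
\end{gather*}
The first of these proves \eq{key1}. Integration by parts gives $I_{i+1,j}+I_{i,j+1}=i!\,j!/(\beta^{i+1}\bar\beta^{j+1})$, and therefore
\[
\Pi\,\delta_1I_{10}=\frac1{k_1k\alpha}-\av{D_1},\qquad \Pi\,\delta_1\delta_2I_{11}=\frac1{k\alpha}\Big(\frac1\alpha+\frac1k\Big)-\av{D_1D_2}.
\]
Inserting these in \eq{BI} proves \eq{key2}.

\subsection{Energy-Momentum Tensor of the Produced Medium}

Free evolution of the data $s\chi\chi$ has the boundary value $k\mathcal A$. Since $s\chi\chi$ itself vanishes on the boundary, the first term of \eq{Sred} contributes $-ck\mathcal A$. The initial value $6sE$ contributes $3\nu k\mathcal A$.

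The remaining terms follow from Eqs.~(\ref{key}) and (\ref{ids}). We also use $\av1=\av{D_1}+\av{D_2}$, which holds because $\cG$ is homogeneous of degree $-1$. The sum of all contributions is
\[
k_1k_2\Big\langle-2-\frac{12k_1k}{k_2^2}D_1-\frac{12k_2k}{k_1^2}D_2+6\Big(\frac1\Omega-1\Big)^2D_1D_2\Big\rangle+(2-12\Omega)\,k\mathcal A .
\]
Because $(1/\Omega-1)^2=1+k^2/k_1^2+k^2/k_2^2$, the operator in the angle brackets equals
\begin{equation}\label{op}
-2+6D_1D_2+\Big[12\,\frac k{k_2}D_1+6\,\frac{k^2}{k_2^2}D_1(D_2-2)+(1\leftrightarrow2)\Big].
\end{equation}
To return to coordinate space, define
\begin{equation}
U=s+w+2\mu_2u^2s^2,\qquad \rho_j=f_j(v-U),\qquad \sigma=D\rho_0,
\end{equation}
with $f_j$ from \eq{fj}. We obtain
\begin{equation}\label{main}
\boxed{\begin{aligned}
\frac{\chi_2(u,v,0)}u={}&6\av{\sigma,\sigma}-2\av{\rho_0,\rho_0}+24\,\partial_v\av{\sigma,\rho_1}+12\,\partial_v^2\av{\sigma,(D-2)\rho_2}\\
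&+\int_0^\infty ds\,s\left[4\rho_0\rho_1-12\,\partial_v^{-1}(\rho_0^2)\right]_{w=0}.
\end{aligned}}
\end{equation}
This is our first main result. Together with \eq{T} it gives every component of $\av{T^{\mu\nu}}$ at order $t_1^2$, for any proton profile and to all orders in $\mu_2$. All the charges lie in the compact body $U\le v$, which the nucleus deforms from a ball into a quartic.

\subsection{Delta-Function Shock Waves}

When $t_1\to\mu_1\delta(v)$ we have $f_j\to2\mu_1\theta(v)\,v^j/j!$. Then $\rho_0$ is a uniform charge, and $\sigma$ is a uniform charge plus a surface charge. Their energies are finite, so the limit can be taken directly in \eq{main}. By scaling,
\begin{equation}\label{M}
\partial_v\chi_2(u,v,0)=4\mu_1^2\,uv^2M(b),\qquad F_1(b)=-\frac1{4b}\,(1+2b\,\partial_b)\,M(b).
\end{equation}
The function $M$ is analytic at every $b\ge0$ (Appendix~\ref{B}). All of its Taylor coefficients are given by finite sums in Appendix~\ref{A}. The first few yield
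\begin{equation}\label{small}
F_1(b)=-12+\frac{535}3\,b-\frac{50104}{25}\,b^2+\frac{3562956}{175}\,b^3+\ldots
\end{equation}

This provides a test of the whole calculation. In the variables (\ref{ab}), the pressure in Eq.~(3.4) of \cite{GR} corresponds to the bracket
\[
1-12(a+b)+120(a^2+b^2)+\tfrac53\cdot107\,ab+\ldots
\]
in \eq{pF}. Its $a$ and $ab$ terms, found there in a different gauge, agree with \eq{small}.

The opposite limit $b\to\infty$ is worked out in Appendix~\ref{B}. With $L=\ln(512\,b)$, the order-$\mu_1^2$ terms are
\begin{equation}\label{large}
F_1(b)=\frac{L^2-16L+o(L)}{32\,b^2},\qquad \av{T^{++}}_2=\cN\,\frac{\mu_1^2}{4\mu_2\,x^+}\left[L^2-10L+o(L)\right].
\end{equation}
The second exchange with the proton thus lowers the pressure at small $b$ and raises it at large $b$. At large $b$ its contribution to $\av{T^{++}}$ is positive, whereas the pA term is negative.

\section{Proton Stopping to All Orders}\label{sec:stop}

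\subsection{Leading Logarithms}

We return to a smooth $t_1$ and let $u\to\infty$ in a fixed layer $0\le v\le V$ behind the front of the proton. Fix $u_0>0$ and define
\[
Y=\ln(u/u_0),\qquad \xi=s/u,\qquad \psi=u\chi .
\]
The rescaling $(u,s,\chi)\to(\lambda u,\lambda s,\chi/\lambda)$ is a symmetry of Eqs.~(\ref{sys}). \eq{master} therefore becomes
\begin{equation}\label{auto}
\partial_Y\psi=\partial_v^{-1}\partial_\xi\,\xi\,(\partial_v+\partial_\xi)\psi+\partial_v^{-1}\hat S[\psi],
\end{equation}
where $\hat S=u^2S$ has no explicit dependence on $Y$. Any function of $v-\xi$ is a stationary solution of the free equation.

The data (\ref{data}) are supported in $2\mu_2s^2\le v$. By causality each $\psi_n=u\chi_n$ is supported, for $v\le V$ and $Y\ge0$, in one bounded range of $\xi$. All estimates below are uniform on that set.

By \eq{green}, free evolution from $Y'$ to $Y$ acts as
\[
(\mathcal U_\lambda\psi)(v,\xi)=\frac1{1-\lambda}\int_0^\infty d\xi'\oint\frac{d\varphi}{2\pi}\,\psi_v\Big(v-\frac{\xi+\lambda\xi'-2\sqrt{\lambda\xi\xi'}\cos\varphi}{1-\lambda},\,\xi'\Big),
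\]
with $\lambda=e^{Y'-Y}$. Odd powers of the square root drop out of the angular average. Taylor's theorem then gives
\begin{equation}\label{proj}
(\mathcal U_\lambda\psi)(v,\xi)=\int_0^\infty d\xi'\,\psi_v(v-\xi,\xi')+O(\lambda).
\end{equation}
Each derivative of the remainder is bounded by $\lambda$ times finitely many derivatives of $\psi$. For $\lambda\ge1/2$ this is just the boundedness of free evolution over a finite time.

We now show by induction that
\begin{equation}\label{ind}
\psi_1=g_1(v-\xi)+O(e^{-Y}),\qquad \psi_n=Y^{n-1}g_n(v-\xi)+O(Y^{n-2})\quad(n\ge2),
\end{equation}
where the remainder bounds also hold for all derivatives. For $n=1$ this follows from \eq{green} with $u'=0$, which gives
\begin{equation}\label{g1}
g_1(v)=\int_0^\infty ds\,f_0(v-2\mu_2s^2)=\sqrt{\frac2{\mu_2}}\int_0^vdv'\,t_1(v')\sqrt{v-v'} .
\end{equation}

Assume \eq{ind} at all orders below $n$. At order $n$, a term of $\hat S$ with $m$ factors of $\psi$ is $O(Y^{n-m})$. Only the three-graviton vertex therefore contributes to the leading power, and the source is
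\[
Y^{n-2}\sum_{i+j=n}\hat S_2\left[g_i(v-\xi),g_j(v-\xi)\right]+O(Y^{n-3}).
\]
For $n=2$ the remainder is $O(e^{-Y})$ instead. We apply $\int_0^YdY'\,\mathcal U_\lambda\partial_v^{-1}$ and use \eq{proj}. The remainder of the source, the $O(\lambda)$ term and the data at $Y=0$ each contribute $O(Y^{n-2})$. What is left is \eq{ind}, with
\begin{equation}\label{rec}
(n-1)\,g_n(v)=\sum_{i+j=n}\int_0^\infty d\xi\;\hat S_2[g_i,g_j].
\end{equation}
The bounds on $Y$ derivatives follow from \eq{auto}. This completes the induction.

Both arguments in \eq{rec} are free solutions, so we can use \eq{sym} with $s\partial_i\to-k_i\xi$. Its first term vanishes. Integrating the rest against $e^{-k\xi}$ gives
\[
\frac1k\left[-3\nu-(2-3\nu-12\Omega)\right]=-\frac2k+\frac{12k_1k_2}{k^3}.
\]
The sum of the leading logarithms, $g(Y,v)=\sum_nY^{n-1}g_n(v)$, therefore obeys
\begin{equation}\label{RG}
\boxed{\ \partial_Yg=12\,\partial_v^{-3}\left(g_v^2\right)-2\,\partial_v^{-1}\left(g^2\right),\qquad g(0,v)=g_1(v).\ }
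\end{equation}
To this accuracy \eq{T} becomes
\begin{equation}\label{TLL}
\av{T^{++}}_{LL}=\cN\frac{g_{vv}}{2x^+},\qquad p_{LL}=\cN\frac{g_v}{2(x^+)^2},\qquad \av{T^{--}}_{LL}=\cN\frac g{(x^+)^3}.
\end{equation}
This is our second main result. It includes any number of graviton exchanges with both shock waves.

As an example, let $t_1$ approach the plateau of height $\mu_1/a_1$ and width $a_1$ used in \cite{AKT2}. Inside the proton $g_1=\frac23\sqrt{2/\mu_2}\,(\mu_1/a_1)\,v^{3/2}$, and one iteration of \eq{RG} gives
\begin{equation}
\av{T^{++}}_{LL}=\cN\,\frac{\mu_1}{a_1}\,\frac1{\sqrt{8b}}\left[1+\frac{20\sqrt2}3\,\frac{\mu_1\,(x^-)^{5/2}}{a_1\sqrt{\mu_2}}\;Y+\ldots\right].
\end{equation}
The first term is the late-time form of the stopping law of \cite{AKT2}. The correction slows the stopping down.

\subsection{Growth of the Proton Remnant}

The series for $g$ converges at small $Y$. For functions vanishing at $v=0$, let $\|g\|=\max_{[0,V]}|g_v|$. The bilinear map on the right of \eq{RG} has norm at most $6V^2+2V^2$. \eq{rec} then gives $\|g_n\|\le(8V^2)^{n-1}\|g_1\|^n$, so the series converges for $8V^2\|g_1\|\,Y<1$. The series for $g_{vv}$ converges there too, since $\partial_Yg_{vv}=12\,\partial_v^{-1}(g_v^2)-4gg_v$.

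To see what happens at larger $Y$, consider the moment
\begin{equation}
I(Y)=\int_0^Vdv\,(V-v)\,g=\frac{x^+}{3\cN}\int_0^Vdx^-\,(V-x^-)^3\,\av{T^{++}}_{LL}.
\end{equation}
If $t_1\ge0$ and $t_1$ does not vanish identically on $[0,V]$, then
\[
I_0\equiv I(0)=\frac4{15}\sqrt{\frac2{\mu_2}}\int_0^Vdv\,t_1(v)\,(V-v)^{5/2}>0 .
\]
\eq{RG} gives
\[
\frac{dI}{dY}=\frac12\int_0^V(V-v)^4g_v^2\,dv-\int_0^V(V-v)^2g^2\,dv .
\]
Since $g$ vanishes at $v=0$, we have $\int(V-v)^2g^2=\frac23\int(V-v)^3gg_v$. The Cauchy--Schwarz inequality turns this into Hardy's inequality,
\[
\int_0^V(V-v)^4g_v^2\,dv\ge\frac94\int_0^V(V-v)^2g^2\,dv .
\]
Hence $dI/dY\ge\frac18\int(V-v)^2g^2\ge I^2/(8V)$. Let $Y_*$ be the lifetime of the solution of \eq{RG} on $[0,V]$. Integrating the last inequality and combining it with the convergence bound, we find
\begin{equation}\label{blow}
I(Y)\ge\frac{I_0}{1-I_0Y/(8V)}\quad(0\le Y<Y_*),\qquad \frac1{8V^2\|g_1\|}\le Y_*\le\frac{8V}{I_0}.
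\end{equation}

In the pA approximation $I$ is constant. With the leading logarithms included, this moment of $\av{T^{++}}$ decays strictly more slowly than $1/x^+$, for every proton of positive energy. Its lower bound diverges at finite $Y$, which forces $\|g\|\to\infty$ as $Y\to Y_*$.

\subsection{Validity Range of the Expansion}

Eqs.~(\ref{main}) and (\ref{ind}) are statements about the individual orders in $t_1$, exact in $\mu_2$, for an infinitely thin nucleus. We have proved convergence of the leading-logarithmic series, but not of the full series in $t_1$.

For two delta-functions the correction to the pA pressure has relative size $aF_1/F_0$. This equals $-12a$ at small $b$ and behaves as $aL^2/\sqrt{2b}$ at large $b$. The combination $a/\sqrt b=\mu_1(x^-)^{3/2}/\sqrt{\mu_2}$ does not depend on $x^+$. Near the light cone of the proton the second-order term therefore stays small far outside the region $a\ll1$ adopted in \cite{AKT2}. It grows there only as $\ln^2x^+$.

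For a smooth proton, \eq{RG} collects the terms that survive when the amplitude of $t_1$ tends to zero with its product with $Y$ held fixed. The blow-up marks the end of this weak-field regime and does not imply a singularity of the exact energy-momentum tensor. For a profile of fixed shape, strength $\mu_1$ and width $a_1\sim V$, the two bounds in \eq{blow} scale in the same way:
\begin{equation}
Y_*\sim\frac{\sqrt{\mu_2}}{\mu_1\,a_1^{3/2}} .
\end{equation}
Finally, the thin-proton and late-time limits do not commute. For a delta-function $g_1\propto\sqrt v$, and the integral of $g_v^2$ in \eq{RG} diverges logarithmically. That case is described at second order by \eq{large}, which has one more logarithm.

\section{Conclusions}\label{sec:conc}

We have reduced the collision of a planar shock wave with a delta-function shock wave in AdS$_5$ to the wave equation (\ref{master}) with the initial condition (\ref{data}). Its first iteration is the pA solution of \cite{AKT2}. Its second iteration, \eq{main}, is the complete first correction in the proton to all orders in the nucleus, and it agrees with the fourth-order calculation of \cite{GR}.

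At late times we found the leading behavior of every order and summed it by \eq{RG}. Each order tends to zero at fixed $x^-$, so the proton stops at any finite order. The resummed series shows, however, that the $1/x^+$ law receives large corrections at exponentially late times.

In the simulations of \cite{CKS} the remnants of thin shock waves decay approximately as $t^{-0.9}$, somewhat more slowly than the pA law. The deviation has the direction found here, but those collisions are not in our dilute regime and we do not claim to explain the exponent. It remains open how the solution continues past $Y_*$ and how it joins the hydrodynamic region.

\appendix

\section{Expansion at Small $b$}\label{A}

We omit the factor $2\mu_1$ in each density. Then $\rho_0=\int_0^\infty dv_i\,\theta(v-v_i)\,\delta(v_i-U)$ is a superposition of nested shells, to which we apply the operator (\ref{op}). With $R=s+w$ and $P_l=P_l\big((s-w)/R\big)$, separation of variables gives
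\[
\cG=\sum_{l\ge0}P_l^{(1)}P_l^{(2)}\,\frac{R_<^l}{R_>^{l+1}} .
\]
For $v_1<v_2$ and small $\epsilon$ the mutual energy of two shells is $\sum_lQ_l(v_1)\tilde Q_l(v_2)$. Here $Q_l$ and $\tilde Q_l$ are the integrals of $R^lP_l$ and $R^{-l-1}P_l$ over a shell. The Taylor expansion in $\epsilon$ holds up to $v_1=v_2$, since the potential of a smooth shell is smooth up to the shell from either side.

Expand $\delta(v-R-\epsilon s^2)$ in $\epsilon$ and use
\[
\int_0^1x^jP_l(2x-1)\,dx=\frac{j!^2}{(j-l)!\,(j+l+1)!}.
\]
This gives
\begin{equation}
Q_l=\sum_{n\ge l/2}\frac{(-\epsilon)^n\,(2n)!^2\;v^{n+l+1}}{n!\,(2n-l)!\,(n+l+1)!},\qquad \tilde Q_l=\sum_{n\ge l}\frac{(-\epsilon)^n\,(2n)!^2\;v^{n-l}}{n!\,(2n+l+1)!\,(n-l)!}.
\end{equation}

For $v_1<v_2$, integration by parts replaces $D_1$ by $-l$ and $D_2$ by $l+1$. The ratios of $k$'s act on $\theta(v-v_1)\theta(v-v_2)=\theta(v-v_2)$. Both $k/k_2$ and $k^2/k_2^2$ leave it unchanged, while
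\[
\frac k{k_1}\to\theta+(v_2-v_1)\,\delta,\qquad \frac{k^2}{k_1^2}\to\theta+(v_2-v_1)\,\delta+\tfrac12(v_2-v_1)^2\,\partial_v\delta,
\]
with all distributions evaluated at $v-v_2$.

The terms containing $D_1D_2$ also have a contact part. We have $D\,\delta(v_i-U)=2\delta-\partial_{v_i}(J\delta)$ with $J=U+\epsilon s^2$. By Gauss's law the potential of $J\,\delta(v_2-U)$ has the kink $-J\,|U-v_2|/[2(sU'^2+w)]$. The contact part is therefore $\delta(v_1-v_2)K(v_1)$, where
\begin{equation}
K(v)=\int_0^{s_*}ds\,\frac{(v+\epsilon s^2)^2}{v+3\epsilon s^2+4\epsilon^2s^3}.
\end{equation}
Its total coefficient in (\ref{op}) is 18. The last line of \eq{main} has the $v$ derivative $-4s_*^2$. Collecting these terms,
\begin{align}\label{series}
v^2M=18K-4s_*^2-4\sum_{l\ge0}\Big\{&[1+9l(l+1)]\,\tilde Q_l\,\partial_v^{-1}Q_l+3l(l+1)\,\partial_v\big(\tilde Q_l\,\partial_v^{-2}Q_l\big)\notag\\
&+3(l+1)(l+2)\,\partial_v^2\big(\tilde Q_l\,\partial_v^{-3}Q_l\big)\Big\}.
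\end{align}
Only $l\le2n/3$ contributes at order $\epsilon^n$. The coefficients of $v^2(-2b)^n$ are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
n&0&1&2&3&4\\\hline
K&1&4/3&14/5&148/21&412/21\\
s_*^2&1&2&5&14&42\\
\sum_l\{\ldots\}&7/2&6&991/60&9363/175&131371/700\\\hline
v^2M&0&-8&-107/3&-25052/175&-98971/175
\end{array}
\]
The zero at $n=0$ is required, since a single shock wave is an exact solution. \eq{M} now gives \eq{small}.

\section{Asymptotics at Large $b$}\label{B}

We again omit the factors $2\mu_1$, and we scale $v$ to one. Put $\eta=s_*$, $\Lambda=\ln(1/\eta)$ and $s=\eta\xi$. The body is
\[
0\le\xi\le1,\qquad 0\le w\le T(\xi)=(1-\xi)\left[1+(1-\eta)\xi\right].
\]
We have $\sigma=2\rho_0-\Sigma$, where $\Sigma=J\,\delta(T-w)$ and $J=1+(1-\eta)\xi^2$. The body becomes slender as $\eta\to0$.

\paragraph{Volume charges.}
The integral of the integrand of \eq{kernel} over $0\le w_2\le T$ is elementary. It equals
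\[
\theta(T-w_1)\ln(1/d)+O\big(1+\big|\ln|T-w_1|\big|\big).
\]
The integrand is at most $1/|w_1-w_2|$, so the variation of a density along $w_2$ adds only $O(1)$. A density that is smooth in the body therefore has the potential $\eta\,[\lambda(w)\Lambda+O(1)]$, where $\lambda=\int d\xi\,\rho$ is taken at $\eta=0$. With $x=1-w$, the line densities are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&\rho_0&\Sigma&\sigma&\rho_1&(D-2)\rho_2\\\hline
\lambda&\sqrt x&\frac{1+x}{2\sqrt x}&\frac{3x-1}{2\sqrt x}&\frac23x^{3/2}&\frac25x^{5/2}-\frac23x^{3/2}
\end{array}
\]
Up to $O(\eta^2)$ we obtain
\begin{equation}\label{vol}
\av{\rho_0,\rho_0}=\frac{\eta^2\Lambda}2,\quad \av{\rho_0,\Sigma}=\frac{3\eta^2\Lambda}4,\quad \av{\sigma,\rho_1}=\frac{\eta^2\Lambda}6,\quad \av{\sigma,(D-2)\rho_2}=-\frac{\eta^2\Lambda}{12}.
\end{equation}

\paragraph{The surface charge.}
Write
\[
\av{\Sigma,\Sigma}=2\eta^2\int_0^1d\xi\,J(\xi)\int_0^\xi d\xi_1\,J(\xi_1)\,\cG .
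\]
For $\xi<\eta^{1/3}$ the inner integral is $O(\sqrt{\xi/\eta})$, so this region contributes $O(\eta^2)$.

For $\xi>\eta^{1/3}$ put $\xi_1=x\xi$ and $\delta=\eta/\xi^3$. We replace $w_1-w_2$ by $\xi^2(1-x^2)$, $2w_1+2w_2+d$ by 4, and $J(\xi_1)$ by $J(\xi)$. Then $\xi$ times the inner integral becomes
\[
J(\xi)\oint\frac{d\varphi}{2\pi}\int_0^1\frac{dx}{\sqrt{(1-x^2)^2+4\delta\,(1+x-2\sqrt x\cos\varphi)}}=\frac{J(\xi)}4\ln\frac{16}\delta+O(\delta^{1/4}).
\]
Here we split the integral at $1-x=\delta^{1/4}$ and used $\oint d\varphi\,\ln(2-2\cos\varphi)=0$. The replacements cost $O(\delta^{1/4})+O(|\ln(1-\xi)|)$. These errors have bounded integrals against $d\xi/\xi$, so
\begin{equation}\label{surf}
\frac{\av{\Sigma,\Sigma}}{\eta^2}=\frac12\int_{\eta^{1/3}}^1\frac{d\xi}\xi\,(1+\xi^2)^2\ln\frac{16\xi^3}\eta+O(1)=\frac1{12}\ln^2\frac{16}\eta+\frac58\Lambda+O(1).
\end{equation}

\paragraph{Derivatives.}
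In the variables $\xi_i$ and $w_i/T(\xi_i)$, each energy is an integral over a fixed domain of a polynomial in $\eta$ divided by $\sqrt{\mathcal R}$. Here $\mathcal R$ is the radicand in \eq{kernel}. Both $w_i$ and $d$ are linear in $\eta$, and
\[
\eta\,|\partial_\eta(w_1-w_2)|\le|w_1-w_2|+\eta\,w_2|\xi_1-\xi_2|\le|w_1-w_2|+2\sqrt{d\,w_2}\le3\sqrt{\mathcal R}.
\]
A small relative complex change of $\eta$ thus produces a uniformly small relative change of $\mathcal R$. It follows that the energies are analytic at every $0<\eta\le1$. By Cauchy's estimate, all their $\Lambda$ derivatives are $O(\eta^2\Lambda^2)$.

After division by $\eta^2$, the remainders in Eqs.~(\ref{vol}) and (\ref{surf}) are bounded and all their derivatives are $O(\Lambda^2)$. The Landau--Kolmogorov interpolation inequality on unit intervals then makes each fixed derivative $o(\Lambda)$. We may therefore differentiate the expansions.

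\paragraph{Result.}
Restore $v$ and use $\eta^2=(2b)^{-1}(1-\eta)$. The third and fourth terms of \eq{main} give $+12v^2\Lambda/\epsilon$ and $-12v^2\Lambda/\epsilon$, which cancel. The last line is $O(v^2/\epsilon)$. The first two terms give
\[
\frac{v^2}\epsilon\left[\frac12\ln^2\frac{16}\eta-\frac{13}4\Lambda+O(1)\right].
\]
With $L=\ln(512\,b)$ this means
\begin{equation}
\chi_2(u,v,0)=\frac{\mu_1^2\,v^2}{4\mu_2\,u}\left[L^2-13L+o(L)\right].
\end{equation}
Substitution in \eq{T} yields \eq{large}.

\end{document}
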